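# Coamenability of coideals by the Day–Reiter argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson-Sackaney and Khosravi proved that the coideal of a compact quasi-subgroup is coamenable if and only if its codual coideal is equivariantly injective. They deduced a characterization of the unique trace property for unimodular discrete quantum groups. We give a short direct proof, whose analytic inputs are the Hahn–Banach theorem and the Powers–Størmer inequality for matrices. The proof starts from the weaker hypothesis of relative amenability and needs no unimodularity, exactness or countability assumption.

## 1. Statement and background

Let $\mathbb G$ be a discrete quantum group and put $M=\ell^\infty(\mathbb G)$, with coproduct $\Delta$ and left multiplicative unitary $W$. Let $(\mathcal O,\hat\Delta,\hat\varepsilon)$ be the Hopf $*$-algebra of the compact dual $\hat{\mathbb G}$, and let $C(\hat{\mathbb G})$ be its reduced C\*-algebra.

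A *compact quasi-subgroup* $\hat{\mathbb X}$ of $\hat{\mathbb G}$ is given by an idempotent state on $\mathcal O$, that is, a state $\omega$ with $(\omega\otimes\omega)\hat\Delta=\omega$. Put

$$E=(\omega\otimes\mathrm{id})\hat\Delta,\qquad A=E(\mathcal O),\qquad P=(\mathrm{id}\otimes\omega)(W),$$

$$N=\{x\in M:\ \Delta(x)(1\otimes P)=x\otimes P\}.$$

In the notation of [AK, §2], $A$ is the coideal $*$-subalgebra $\mathcal O(\hat{\mathbb X}\backslash\hat{\mathbb G})$, $P$ is $P_{\mathbb X}$, and $N$ is the codual coideal $\ell^\infty(\mathbb X)$. A unital completely positive (ucp) map $\Psi:M\to M$ is *equivariant* if $\Delta\Psi=(\mathrm{id}\otimes\Psi)\Delta$.

**Theorem 1.** *For every discrete quantum group and every idempotent state $\omega$, the following are equivalent.*

- **(a)** *$N$ is $\mathbb G$-injective: there is an equivariant ucp projection of $M$ onto $N$.*
- **(b)** *$N$ is relatively amenable: there is an equivariant ucp map $M\to N$.*
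- **(c)** *$\hat{\mathbb X}\backslash\hat{\mathbb G}$ is coamenable: $\hat\varepsilon|_A$ extends to a state on the closure $\overline A\subseteq C(\hat{\mathbb G})$.*
- **(d)** *$\omega$ extends to a state on $C(\hat{\mathbb G})$.*

**Theorem 2.** *Let $\mathbb G$ be a discrete quantum group.*

1. *If $\mathbb G$ is unimodular, then $C(\hat{\mathbb G})$ has a unique tracial state if and only if $\mathbb G$ acts faithfully on its Furstenberg boundary.*
2. *If $C(\hat{\mathbb G})$ is simple, then $\mathbb G$ acts faithfully on its Furstenberg boundary.*

*In particular, a unimodular C\*-simple discrete quantum group has the unique trace property.*

### Previous results

For $\omega=\hat\varepsilon$, Theorem 1 says that $\mathbb G$ is amenable if and only if $\hat{\mathbb G}$ is coamenable. This is due to Ruan [Ru] in the unimodular case, and to Tomatsu [To] and Blanchard–Vaes [BV] in general. Crann [Cr] gave another proof. Anderson-Sackaney [AS] proved (c)⇔(d) and characterized (b) by invariant states.

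Anderson-Sackaney and Khosravi proved (a)⇔(c) [AK, Theorems 3.2 and 6.5]. They obtained (b)⇒(c) and Theorem 2(2) for unimodular or exact $\mathbb G$. They also proved the "only if" part of Theorem 2(1). The "if" part is [KKSV, Theorem 5.3], and the case of groups is [BKKO].

Their proof of (a)⇒(c) passes through Furstenberg–Hamana boundaries of representations, a Plancherel theorem for coideals, and equivariant injectivity of crossed products. It also needs nuclearity of $\overline A$, obtained from injectivity of a bidual, and a representation theorem for completely bounded multipliers.

De Ro [DR1, Theorem 4.5, Corollary 4.8, Proposition 4.9] removed the unimodularity and exactness assumptions using equivariant Morita theory, relying on [AK] for the passage to coamenability. Related theorems for more general actions were proved with equivariant correspondences and noncommutative $L^p$-spaces; see [DD] and [DR2, Theorem 6.2].

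### What is new

The contribution is a direct proof of the hard implication (b)⇒(c), given in §3. It uses none of the results just listed, not even Tomatsu's theorem.

It follows the classical Day–Reiter–Hulanicki argument: pass from a mean to almost invariant densities, then take square roots. The appropriate Reiter condition on a density $D$ is

$$\Delta(D)(P\otimes1)\approx(\rho\otimes D)(P\otimes 1)\quad\text{in trace norm},$$

where $\rho$ is the Woronowicz element. Both $\Delta(D)$ and $\rho\otimes D$ are positive, and the second commutes with $P\otimes1$. This is enough to take square roots on both sides.

The easier implication (§4) and the deduction of Theorem 2 (§5) follow ideas from [AS], [AK] and [KKSV]. We prove them in full as well.

## 2. Preliminaries

The algebra $M$ is the bounded product of matrix algebras $M_\alpha$, $\alpha\in I$. Let $c_{00}$ be their algebraic direct sum. For $a,b\in c_{00}$ we have $\Delta(a)(b\otimes1)\in c_{00}\otimes c_{00}$. Write $\varepsilon$ for the counit, $S$ for the antipode, $\varphi$ for the left Haar weight, and $\Lambda:c_{00}\to\ell^2$ for its GNS map.

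Each block $W_\alpha\in M_\alpha\otimes\mathcal B(\ell^2)$ is a finite matrix of operators, and the entries of these matrices span $\mathcal O$. Slice maps are computed block by block, so they require no normality.

We use the following textbook facts [KV, NT, VD].

**(F1)** We have $\Delta(x)=W^*(1\otimes x)W$ and

$$(\Delta\otimes\mathrm{id})W=W_{13}W_{23},\qquad(\mathrm{id}\otimes\hat\Delta)W=W_{13}W_{12},\qquad(\mathrm{id}\otimes\hat\varepsilon)W=1,$$

$$W^*(\Lambda(b)\otimes\Lambda(a))=(\Lambda\otimes\Lambda)\big(\Delta(a)(b\otimes1)\big).$$

**(F2)** We have $\varphi=\operatorname{Tr}(\rho\,\cdot)$. Here $\operatorname{Tr}$ is the sum of the matrix traces weighted by the quantum dimensions. The element $\rho=(\rho_\alpha)$ is a possibly unbounded family of positive invertible matrices with $\Delta(\rho)=\rho\otimes\rho$.

**(F3)** The antipode is an antimultiplicative bijection that permutes the blocks. It satisfies $S^2=\operatorname{Ad}\rho$, $(S\otimes\mathrm{id})W=W^*$, and strong left invariance:

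$$S\big((\mathrm{id}\otimes\varphi)(\Delta(a)(1\otimes x))\big)=(\mathrm{id}\otimes\varphi)\big((1\otimes a)\Delta(x)\big)\qquad(a\in c_{00},\ x\in M).$$

This is usually stated for $x\in c_{00}$, but each block of the identity involves only finitely many blocks of $x$.

**(F4)** Let $e\in M$ be the support projection of $\varepsilon$, so that $xe=\varepsilon(x)e$. The Haar state $h$ of $\hat{\mathbb G}$ is the vector state of $\Lambda(e)$. It is faithful on $C(\hat{\mathbb G})$, and $(\mathrm{id}\otimes h)W=e$.

The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to $\operatorname{Tr}$ or $\operatorname{Tr}\otimes\operatorname{Tr}$. Thus $\|\Lambda(a)\|=\|a\rho^{1/2}\|_2$.

Since $\omega$ is an idempotent state, $P$ is a contractive idempotent, hence an orthogonal projection. Also $\varepsilon(P)=\omega(1)=1$. By (F3), $S(P)=P^*=P$, and therefore $\rho P\rho^{-1}=S^2(P)=P$. Together with (F1), this gives

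$$S(P)=P,\qquad \rho P=P\rho,\qquad(\mathrm{id}\otimes E)W=W(P\otimes1).\tag{1}$$

In particular, $A$ is spanned by the entries of $W(P\otimes1)$, and $\omega=\hat\varepsilon$ on $A$. So (d)⇒(c) is immediate, as is (a)⇒(b).

## 3. Relative amenability implies coamenability

The Powers–Størmer inequality [PS, Lemma 4.1] states that $\|X^{1/2}-Z^{1/2}\|_2^2\le\|X-Z\|_1$ for positive matrices $X,Z$. Summing over blocks, it holds in every finite-dimensional C\*-algebra with a faithful trace.

**Lemma 3.** *In such an algebra, let $X,Y\ge0$ and let $q$ be a projection commuting with $Y$. Then*

$$\|(X^{1/2}-Y^{1/2})q\|_2^2\le2\|(X-Y)q\|_1 .$$

*Proof.* Put $r=1-q$ and $Z=Yq+rXr\ge0$. Then $Z^{1/2}q=Y^{1/2}q$ and $X-Z=(X-Y)q+q(X-Y)r$. Hence

$$\|(X^{1/2}-Y^{1/2})q\|_2^2\le\|X^{1/2}-Z^{1/2}\|_2^2\le\|X-Z\|_1\le2\|(X-Y)q\|_1.\qquad\square$$

**Proof of (b)⇒(c).** Let $\Psi:M\to N$ be equivariant and ucp, and put $m=\varepsilon\Psi$. Applying $\mathrm{id}\otimes\varepsilon$ to the equivariance identity gives $\Psi=(\mathrm{id}\otimes m)\Delta$. Applying $\varepsilon\otimes\mathrm{id}$ to the equation defining $N$ gives $\Psi(x)P=m(x)P$. Taking adjoints,

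$$P\big(\Psi(x)-m(x)1\big)=0\qquad(x\in M).\tag{2}$$

Fix a nonempty finite set $J\subseteq I$. Put $M_J=\bigoplus_{\alpha\in J}M_\alpha$, and let $p$ be the component of $P$ in $M_J$. Call $D\in c_{00}$ a *density* if $D\ge0$ and $\operatorname{Tr}D=1$, and define

$$\delta(D)=\big(\Delta(D)-\rho\otimes D\big)(p\otimes1)\in M_J\otimes c_{00}.$$

*Step 1: almost invariant densities.* By Hahn–Banach, there is a net of densities $D_i$ such that the states $m_i=\operatorname{Tr}(D_i\,\cdot)$ converge weak\* to $m$. Strong left invariance with $a=\rho^{-1}D_i$ reads

$$(\mathrm{id}\otimes\operatorname{Tr})\big(\Delta(D_i)(1\otimes x)\big)=\rho\,S^{-1}\big((\mathrm{id}\otimes m_i)\Delta(x)\big).$$

So for each $x\in M$ we have, in the finite-dimensional algebra $M_J$,

$$\begin{aligned}(\mathrm{id}\otimes\operatorname{Tr})\big(\delta(D_i)(1\otimes x)\big)&=\rho\,S^{-1}\big((\mathrm{id}\otimes m_i)\Delta(x)-m_i(x)1\big)\,p\\&\longrightarrow\ \rho\,S^{-1}\big(\Psi(x)-m(x)1\big)\,p .\end{aligned}$$

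The limit is $0$ by (2), because $S(P)=P$ gives $S^{-1}(y)p=S^{-1}(Py)p$.

The dual of $(M_J\otimes c_{00},\|\cdot\|_1)$ is $M_J\otimes M$, whose elements are finite sums of elementary tensors. We have therefore shown that $\delta(D_i)\to0$ weakly. The densities form a convex set, $\delta$ is linear, and the weak and norm closures of a convex set agree. Hence there is a density $D$ with

$$2\|\delta(D)\|_1\le|J|^{-2}.$$

*Step 2: square roots.* Put $a=D^{1/2}\rho^{-1/2}$ and $\xi=\Lambda(a)$, so that $\|\xi\|=\|D^{1/2}\|_2=1$. Using (F1), $\Delta(\rho)=\rho\otimes\rho$ and $p\rho=\rho p$, we obtain

$$\begin{aligned}\|(W^*-1)(\Lambda(p)\otimes\xi)\|^2&=\big\|(\Delta(a)-1\otimes a)(p\otimes1)(\rho\otimes\rho)^{1/2}\big\|_2^2\\&=\big\|\big(\Delta(D)^{1/2}-(\rho\otimes D)^{1/2}\big)(p\otimes1)\big\|_2^2\\&\le2\|\delta(D)\|_1\ \le\ |J|^{-2}.\end{aligned}$$

The first inequality is Lemma 3. It applies because the components of $\Delta(D)$ and $\rho\otimes D$ in $M_J\otimes M$ are supported on finitely many blocks.

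*Step 3: the counit.* Let $\theta_J$ be the vector state of $\xi$. Since $\|(W-1)v\|=\|(W^*-1)v\|$ for every vector $v$,

$$\big\|\Lambda\big((\mathrm{id}\otimes\theta_J)(W)\,p-p\big)\big\|\le\|(W-1)(\Lambda(p)\otimes\xi)\|\le|J|^{-1}.$$

Distinct blocks are orthogonal in $\ell^2$, and Step 1 allows $|J|^{-1}$ to be replaced by any positive tolerance. Letting $J$ increase to $I$ and the tolerance tend to $0$, we get a net of vector states $\theta$ along which

$$(\mathrm{id}\otimes\theta)\big(W(P\otimes1)\big)\longrightarrow P=(\mathrm{id}\otimes\hat\varepsilon)\big(W(P\otimes1)\big)$$

in every block. The entries of $W(P\otimes1)$ span $A$, so any weak\* cluster point of this net is a state extending $\hat\varepsilon|_A$. $\square$

## 4. Coamenability implies injectivity

We first verify two standard properties of idempotent states.

**Lemma 4.**

1. *Let $\theta$ be either $\omega$ or a state on $\mathcal B(\ell^2)$ extending $\omega$. If $b$ is an entry of $W(P\otimes1)$ or of $W^*(P\otimes1)$, then $\theta(by)=\theta(yb)=\omega(b)\theta(y)$ for all $y$ in the domain of $\theta$.*
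2. *We have $PaP=E(a)P$ for $a\in\mathcal O$, and $P$ commutes with $A$.*

*Proof.* (1) Put $\tilde E=(\mathrm{id}\otimes\omega)\hat\Delta$, so that $(\mathrm{id}\otimes\tilde E)W=(P\otimes1)W$. The maps $E$ and $\tilde E$ preserve adjoints. Hence the entries in question span the self-adjoint space $L=E(\mathcal O)+\tilde E(\mathcal O)$.

For $U\in\{W,W^*\}$ and $Z=(U-1)(P\otimes1)$, we have

$$(\mathrm{id}\otimes\omega)(Z^*Z)=P(2-P-P)P=0.$$

Thus $\omega(z^*z)=0$ for each entry $z=b-\omega(b)1$ of $Z$. By Cauchy–Schwarz and linearity, $\theta(yb)=\omega(b)\theta(y)$ for all $b\in L$. Taking adjoints gives the other identity.

(2) By (F1) and part (1),

$$\Delta(P)(1\otimes P)=(\mathrm{id}\otimes\mathrm{id}\otimes\omega)\big(W_{13}\,[W(P\otimes1)]_{23}\big)=P\otimes P.$$

Multiplying on the left by $W$ gives $(1\otimes P)W(1\otimes P)=W(P\otimes P)$. On entries this says $PaP=E(a)P$. In particular $PbP=bP$ for $b\in A$. Since $A=A^*$, it follows that $P$ commutes with $A$. $\square$

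**Proof that (c) implies (d) and (a).** By Lemma 4(2), $\overline A$ acts on $P\ell^2$. This representation is faithful by (F4), since $\Lambda(e)\in P\ell^2$. So the state in (c) extends to a state $\theta_0$ on $\mathcal B(P\ell^2)$. Define a state on $\mathcal B(\ell^2)$ by $\theta(T)=\theta_0(PTP)$. Then

$$\theta(P)=1,\qquad\theta(a)=\hat\varepsilon(E(a))=\omega(a)\quad(a\in\mathcal O).$$

This proves (d).

Define $\Psi=(\mathrm{id}\otimes\theta)\Delta:M\to M$. This map is ucp, and it is equivariant by coassociativity. Using Lemma 4(1) twice,

$$\begin{aligned}\Psi(x)P&=(\mathrm{id}\otimes\theta)\big(W^*(1\otimes x)\cdot W(P\otimes1)\big)=(\mathrm{id}\otimes\theta)\big(W^*(1\otimes x)\big)P\\&=(\mathrm{id}\otimes\theta)\big(W^*(P\otimes1)\cdot(1\otimes x)\big)=\theta(x)P.\end{aligned}$$

Therefore

$$\Delta(\Psi(x))(1\otimes P)=\big((\mathrm{id}\otimes\Psi)\Delta(x)\big)(1\otimes P)=\Psi(x)\otimes P,$$

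so $\Psi(M)\subseteq N$. Finally, if $x\in N$, then $\theta(P)=1$ gives

$$\Psi(x)=(\mathrm{id}\otimes\theta)\big(\Delta(x)(1\otimes P)\big)=x.$$

This proves (a) and completes the proof of Theorem 1. $\square$

## 5. Unique trace and C\*-simplicity

Let $\mathcal C=C(\partial_F\mathbb G)$ be the Furstenberg boundary, with action $\gamma$. It is the equivariant injective envelope of $\mathbb C$, constructed in [KKSV, §4]. We use its two characteristic properties.

- *Injectivity:* equivariant ucp maps into $\mathcal C$ extend along equivariant unital inclusions of $\mathbb G$-C\*-algebras.
- *Rigidity:* the identity is the only equivariant ucp map $\mathcal C\to\mathcal C$.

The *cokernel* $N_\partial\subseteq M$ is the von Neumann algebra generated by the elements $(\mathrm{id}\otimes\nu)\gamma(c)$, for $c\in\mathcal C$ and $\nu$ a state on $\mathcal C$. The action is *faithful* if $N_\partial=M$.

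As for any action, the cokernel equals $\ell^\infty(\mathbb H)$ for a closed quantum subgroup $\hat{\mathbb H}\le\hat{\mathbb G}$ [KKSV, Proposition 2.9]. Thus $\Delta$ restricts to the coproduct of $\mathbb H$, and there is a surjective Hopf $*$-algebra map $\pi:\mathcal O\to\mathcal O(\hat{\mathbb H})$ with $(\mathrm{id}\otimes\pi)W=W_{\mathbb H}$. The action is faithful exactly when $\pi$ is injective.

**Proof of Theorem 2.** Consider the idempotent state $\omega=h_{\hat{\mathbb H}}\circ\pi$. By (F4) for $\mathbb H$, its projection $P$ is the support of the counit of $\ell^\infty(\mathbb H)$. Hence $N_\partial\subseteq N$.

Injectivity gives an equivariant ucp map $M\to\mathcal C$. Composing it with $(\mathrm{id}\otimes\nu)\gamma$, for any state $\nu$, gives an equivariant ucp map $M\to N$. By Theorem 1, $\omega$ extends to a state on $C(\hat{\mathbb G})$.

*Simplicity implies faithfulness.* The closure of $\ker\pi$ is an ideal of $C(\hat{\mathbb G})$ on which the state $\omega$ vanishes. It is therefore proper, and by simplicity it is zero.

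*Unique trace implies faithfulness.* Suppose that $\mathbb G$ is unimodular. The antipode of $\mathcal O$ is then involutive, and so is that of its quotient $\mathcal O(\hat{\mathbb H})$. Hence both Haar states are traces, and uniqueness of the trace gives $\omega=h$. For $a\in\ker\pi$ we get $h(a^*a)=0$, so $a=0$.

*Faithfulness implies unique trace.* This is [KKSV, Theorem 5.3]; here is a proof. Let $\mathbb G$ be unimodular and let $\tau$ be a tracial state on $C(\hat{\mathbb G})$. By unimodularity, the transpose of each $W_\alpha=(w_{ij})$ is unitary, so

$$\sum_k\tau(w_{ki}^*\,a\,w_{kj})=\tau\Big(a\sum_kw_{kj}w_{ki}^*\Big)=\delta_{ij}\tau(a).$$

That is, $\tau$ is invariant under the adjoint action $a\mapsto W^*(1\otimes a)W$.

Represent $\mathcal C$ faithfully and unitally on a Hilbert space $K$, and let $\mathbb G$ act on $\mathcal B(\ell^2\otimes K)$ by $z\mapsto W_{12}^*z_{23}W_{12}$. The action identity for $\gamma$ can be written as

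$$W_{12}\,(\mathrm{id}\otimes\gamma)\gamma(c)=\gamma(c)_{23}\,W_{12}.\tag{3}$$

It says that $\gamma:\mathcal C\to\mathcal B(\ell^2\otimes K)$ is equivariant.

By injectivity, the map $a\otimes1\mapsto\tau(a)1$ extends to an equivariant ucp map $\Phi:\mathcal B(\ell^2\otimes K)\to\mathcal C$. By rigidity $\Phi\gamma=\mathrm{id}$, so $\gamma(\mathcal C)$ lies in the multiplicative domain of $\Phi$. Put $t=(\mathrm{id}\otimes\tau)W$. Applying $\mathrm{id}\otimes\Phi$ to (3) gives

$$(t\otimes1)\gamma(c)=t\otimes c.$$

Since $(\varepsilon\otimes\mathrm{id})\gamma=\mathrm{id}$, we get $ty=\varepsilon(y)t$ for every generator $y=(\mathrm{id}\otimes\nu)\gamma(c)$ of $N_\partial$. These generators form a self-adjoint set, and the identity is preserved by linear combinations, products and weak\* limits. It therefore holds on $N_\partial$.

If $N_\partial=M$, take $y=e$. Then

$$t=te=\varepsilon(t)e=e=(\mathrm{id}\otimes h)W,$$

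and hence $\tau=h$. $\square$
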